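\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of the Asymptotic Formula for\\
Integer Matrices with Constant Row and Column Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $M(m,s;n,t)$ for the number of nonnegative integer matrices
having $m$ rows, each of sum $s$, and $n$ columns, each of sum $t$.
Canfield and McKay proved that this number exceeds Good's independence
estimate by a factor tending to $e^{1/2}$, provided that the matrix is
not too oblong and not too sparse. We give a short, self-contained
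proof of their theorem, with the same range and the same error term.
The factor is expressed as a quotient of two Fourier integrals of equal
dimension, and the integrands are compared directly. Only
one-dimensional integrals have to be evaluated, and one argument covers
all the densities in the range.
\end{abstract}

\section{Introduction}\label{s:intro}

For positive integers $m,s,n,t$ with $ms=nt$, we write
$M=M(m,s;n,t)$ for the number of $m\times n$ nonnegative integer
matrices in which all row sums are $s$ and all column sums are $t$.
For instance $M(2,3;3,2)=7$, the possible first rows being $(1,1,1)$
and the six permutations of $(0,1,2)$. Statisticians know these
matrices as contingency tables with constant margins. Their average
entry $\lambda=s/n=t/m$ is called the \emph{density}.

The asymptotics of $M$ for bounded $s,t$ have been known since the
1970s \cite{BBK,Bender}, and Greenhill and McKay \cite{GM} dealt with
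a much wider sparse range. Good \cite{Good} proposed the estimate
\[
 G=G(m,s;n,t)=\binom{n+s-1}{s}^{\!m}\binom{m+t-1}{t}^{\!n}
   \bigg/\binom{mn+\lambda mn-1}{\lambda mn},
\]
which would be exact if the row and column sums of a uniformly random
table with total $\lambda mn$ were independent. Its accuracy in the
dense case was determined by Canfield and McKay \cite{CM}.

\begin{thm}[Canfield and McKay]\label{t:main}
Fix $a,b>0$ with $a+b<\frac12$, and put $A=\frac12\lambda(1+\lambda)$.
If $m,n\to\infty$ through quadruples with $ms=nt$ and
\begin{equation}\label{hyp}
 \frac{(1+2\lambda)^2}{4\lambda(1+\lambda)}
 \Bigl(1+\frac{5m}{6n}+\frac{5n}{6m}\Bigr)\le a\log n,
\end{equation}
then
\begin{align}
 M&=G\exp\bigl(\tfrac12+O(n^{-b})\bigr)\label{main1}\\
  &=\frac{\bigl(\lambda^{-\lambda}(1+\lambda)^{1+\lambda}\bigr)^{mn}}
         {(4\pi A)^{(m+n-1)/2}\,m^{(n-1)/2}\,n^{(m-1)/2}}\notag\\
  &\qquad\times\exp\biggl(\frac12-\frac{1+2A}{24A}
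      \Bigl(\frac mn+\frac nm\Bigr)+O(n^{-b})\biggr).\label{main2}
\end{align}
\end{thm}

\begin{cor}[Canfield and McKay]\label{c:big}
If also $mn/\lambda^2\to0$, then
\[
 M=(\lambda+\tfrac12)^{(m-1)(n-1)}\frac{(mn)!}{m!^n\,n!^m}
   \exp\bigl(\tfrac12+O(mn/\lambda^2+n^{-b})\bigr).
\]
\end{cor}

The proof in \cite{CM} has three parts. A saddle-point integral is
evaluated near its peak by two applications of a multidimensional
integration theorem from \cite{CGM}. The rest of the integral is
bounded by cutting the circle into arcs and classifying the ways in
which the variables can fall among them. That bound needs
$\lambda=n^{O(1)}$, so larger densities are reached through Ehrhart
polynomials and Stanley's nonnegativity theorem.

Barvinok and Hartigan \cite{BH} (see also \cite{BHE}) later treated
unequal margins. They require $m/n$, $n/m$ and $1/\lambda$ to be
bounded, so their theorem does not contain Theorem~\ref{t:main}, and
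they too need a separate argument for large densities. The complex
martingale theory of Isaev and McKay \cite{IM} gives a general
substitute for the first of the three parts, but concentration of the
integral must still be proved separately.

Our purpose is to prove Theorem~\ref{t:main} using nothing beyond
Fourier inversion, Taylor's theorem and Markov's inequality. There are
two ideas. First, we estimate $M/G$ rather than $M$. The binomial in
the denominator of $G$ supplies one more variable of integration, after
which the integrand is close to a product of functions of one variable.
Second, we treat the absolute value of the integrand as a probability
density. Its concentration then follows from three simple properties of
a single factor, none of which involves the size of~$\lambda$.

Several ingredients are borrowed. The integral for $M$ is a rescaling
of the one in \cite{CM}, and the probabilistic reading of $G$ goes back
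to Good. As in \cite{BH}, we use geometric random variables, set one
variable to zero, and measure the discarded region against the integral
of the absolute value. Adding a variable to restore full rank is a
known device, used with a Gaussian weight in \cite{IM}. No result of
these papers is assumed.

\begin{rem}
Let $\alpha$ and $\beta$ be the skewness and excess kurtosis of the
geometric distribution with mean $\lambda$. The constant $\frac12$ in
\eqref{main1} will appear as $(\beta-\alpha^2)/4$. As in \cite{CM}, the
left side of \eqref{hyp} measures the cancellation in the integral.
\end{rem}

We shall use the notation
\[
 \sigma^2=\lambda(1+\lambda),\quad
 \alpha=\frac{1+2\lambda}{\sigma},\quad
 \beta=\alpha^2+2,\quad
 L=\log n,\quad
 \delta=\frac{L^2}{\sqrt n}.
\]
Since $\alpha^2=4+\sigma^{-2}$, hypothesis \eqref{hyp} implies
\[
 m/n\le L,\qquad n/m\le L,\qquad \sigma^{-2}\le\alpha^2\le 2L.
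\]
In particular $\delta=o(\sigma)$. We assume throughout that \eqref{hyp}
holds and that $n$ is large. The symbol $\tO(g)$ means $O(gL^c)$ for
some absolute constant $c$. The indices $j$ and $k$ run over
$1,\dots,m$ and $1,\dots,n$ respectively, and $N$ stands for any of
$m$, $n$, $mn$.

\section{An integral for $M/G$}\label{s:integral}

Fill an $m\times n$ matrix with independent copies of a variable $X$
with $\Prob(X=r)=(1-q)q^r$ for $r\ge0$, where $q=\lambda/(1+\lambda)$.
Then $X$ has mean $\lambda$ and variance $\sigma^2$. Any given list of
$N$ entries with sum $\lambda N$ has probability $\rho^N$, where
$\rho=\lambda^\lambda(1+\lambda)^{-1-\lambda}$. Define
$J=[-\pi\sigma,\pi\sigma]$ and
\[
 f(x)=\E\,e^{ix(X-\lambda)/\sigma}
     =\frac{(1-q)e^{-i\lambda x/\sigma}}{1-qe^{ix/\sigma}},
 \qquad
 F(\bx,\by)=\prod_{j,k}f(x_j+y_k).
\]
The last column sum is determined by the other margins, so we set
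$y_n=0$ and regard $F$ as a function of $m+n-1$ variables. Fourier
inversion gives
\begin{equation}\label{inv}
\begin{split}
 I&:=\int_{J^{m+n-1}}F=(2\pi\sigma)^{m+n-1}\rho^{mn}M,\\
 I_N&:=\int_J f^N=2\pi\sigma\rho^N\binom{N+\lambda N-1}{\lambda N},
\end{split}
\end{equation}
and therefore
\begin{equation}\label{ratio}
 \frac MG=\frac{I\,I_{mn}}{I_n^m\,I_m^n}.
\end{equation}

The numerator and denominator of \eqref{ratio} are both integrals over
$J^{m+n}$. Their integrands are, respectively,
\[
 \Phi=F(\bx,\by)f(z)^{mn}
 \qquad\text{and}\qquad
 \Phi_0=\prod_j f(\theta_j)^n\prod_k f(\phi_k)^m .
\]
To compare them we identify the two sets of variables by
\[
 \theta_j=x_j+\bar y,\qquad \phi_k=y_k-\bar y+z,
 \qquad\text{where }\bar y=\frac1n\sum_k y_k .
\]
This map has Jacobian $1$, being a composition of shears: replace $x_j$
by $x_j+\bar y$, then $z$ by $\phi_n=z-\bar y$, then $y_k$ by
$y_k+\phi_n$ for $k<n$. Its inverse is $z=\frac1n\sum_k\phi_k$,
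$y_k=\phi_k-\phi_n$, $x_j=\theta_j+\phi_n-z$. Let $K$ be the region in
which $|\theta_j|,|\phi_k|\le3\delta$ for all $j,k$. In the coordinates
$(\bx,\by,z)$ we have
\begin{equation}\label{cubes}
 [-\delta,\delta]^{m+n}\subseteq K\subseteq[-9\delta,9\delta]^{m+n}
 \subseteq J^{m+n}.
\end{equation}

It remains to record some properties of $f$. We have $f=e^\psi$, where
\[
 \psi(x)=-i\lambda x/\sigma+\sum_{r\ge1}\frac{q^r}{r}
         \bigl(e^{irx/\sigma}-1\bigr).
\]
The third, fourth and fifth cumulants of $X/\sigma$ are $\alpha$,
$\beta$ and $\alpha(\alpha^2+8)$, and the series shows that
$|\psi^{(5)}|$ is largest at $0$. Hence, for all real $x$,
\begin{equation}\label{taylor}
 \psi(x)=-\tfrac12x^2-\tfrac i6\alpha x^3+\tfrac1{24}\beta x^4
         +\tO(|x|^5).
\end{equation}
Also $|f|=e^{-h}$, where
\[
 h(x)=\tfrac12\log\bigl(1+w(x)^2\bigr),\qquad
 w(x)=2\sigma\Bigl|\sin\frac{x}{2\sigma}\Bigr|.
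\]
The function $h$ is nonnegative and even, with period $2\pi\sigma$.

\begin{lemma}\label{l:h}
For every $\lambda>0$,
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $h(x+y)\le 2h(x)+2h(y)$ for all real $x,y$;
\item[\rm(ii)] $\frac18\min(x^2,1)\le h(x)\le\frac12x^2$ for $x\in J$;
\item[\rm(iii)] $\int_J e^{-2h}\le6$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $w(x+y)\le w(x)+w(y)$, we have
\[
 1+w(x+y)^2\le1+2w(x)^2+2w(y)^2
 \le\bigl(1+w(x)^2\bigr)^2\bigl(1+w(y)^2\bigr)^2,
\]
which is (i). On $J$ we have $x^2/3\le w(x)^2\le x^2$. This gives (ii),
because $\log(1+v)\ge\frac34v$ for $0\le v\le\frac13$. It also gives
(iii), because $\int_{\mathbb R}(1+x^2/3)^{-1}dx=\pi\sqrt3<6$.
\end{proof}

Writing $|f|^N=e^{-(N-2)h}e^{-2h}$, we obtain from (ii) and (iii) that
\begin{equation}\label{tail}
 \int_{J\setminus[-\eta,\eta]}|f|^N\le 6e^{-N\eta^2/16}
 \qquad(0<\eta\le1).
\end{equation}

\section{Evaluating the integral over $K$}\label{s:eval}

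The only integrals we have to compute are the following.

\begin{lemma}\label{l:one}
Let $J'$ be an interval with $[-\delta,\delta]\subseteq J'\subseteq J$,
and let $u$ be real with $|u|\le L^2$. Then
\begin{align*}
 \int_{J'}f(x)^Ne^{iux}\,dx
 &=\sqrt{\frac{2\pi}N}\,
   \exp\biggl(\frac{\beta}{8N}-\frac{5\alpha^2}{24N}
     +\frac{u(\alpha-u)}{2N}+\tO(N^{-3/2})\biggr),\\
 \int_{J'}|f(x)|^N\,dx
 &=\sqrt{\frac{2\pi}N}\,
   \exp\biggl(\frac{\beta}{8N}+\tO(N^{-3/2})\biggr).
\end{align*}
\end{lemma}

\begin{proof}
Note that $L/\sqrt N\le\delta$. By \eqref{tail}, the range
$|x|>L/\sqrt N$ contributes $O(e^{-L^2/16})=O(N^{-2})$. In the
remaining range put $x=v/\sqrt N$ and $P(v)=uv-\alpha v^3/6$. By
\eqref{taylor}, the first integrand is
\[
 e^{-v^2/2}\biggl(1+\frac{iP(v)}{\sqrt N}+\frac{\beta v^4}{24N}
   -\frac{P(v)^2}{2N}+\tO(N^{-3/2})\biggr)\qquad(|v|\le L).
\]
The explicit terms may be integrated over $\mathbb R$ with negligible
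error. For a standard normal $v$ we have $\E P(v)=0$, $\E v^4=3$ and
$\E P(v)^2=u^2-\alpha u+\frac5{12}\alpha^2$, which gives the first
formula. The second is the same calculation with $P=0$.
\end{proof}

\begin{thm}\label{t:centre}
Under the hypotheses of Theorem~\ref{t:main},
\[
 \int_K\Phi=\bigl(e^{1/2}+\tO(n^{a-1/2})\bigr)I_n^mI_m^n
 \qquad\text{and}\qquad
 \int_K|\Phi|=O(n^a)\,I_n^mI_m^n .
\]
\end{thm}

\begin{proof}
Put $\xi_k=\phi_k-z$, so that $x_j+y_k=\theta_j+\xi_k$. Then
$\Phi=\Phi_0e^\Delta$, where
\[
 \Delta=\sum_{j,k}\bigl(\psi(\theta_j+\xi_k)-\psi(\theta_j)
         -\psi(z+\xi_k)+\psi(z)\bigr).
\]
Define $Q_r=\sum_k\xi_k^r$ and $D_r=\sum_j(\theta_j^r-z^r)$. If
$\psi(x)$ is replaced by $x^r$, the double sum becomes
$\sum_{\ell=1}^{r-1}\binom r\ell Q_\ell D_{r-\ell}$. Since $Q_1=0$ and
$mn\delta^5=\tO(n^{-1/2})$, it follows from \eqref{taylor} that on $K$
\begin{equation}\label{Delta}
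 \Delta=-\tfrac i2\alpha Q_2D_1+\tfrac14\beta Q_2D_2
        +\tfrac16\beta Q_3D_1+\tO(n^{-1/2}).
\end{equation}

We next show that $Q_2$ and $D_2$ are almost constant on the part of
$K$ that matters. Let $\gamma$ be the joint density of independent
centred normal variables $\theta_j$ and $\phi_k$, with variances $1/n$
and $1/m$ respectively, and put $W=(2\pi/n)^{m/2}(2\pi/m)^{n/2}$. On
$K$ we have $Q_r,D_r=\tO(n^{1-r/2})$, so $\re\Delta=\tO(1)$ by
\eqref{Delta}. Also $|\Phi_0|=W\gamma\,e^{\tO(1)}$ on $K$, by
\eqref{taylor}. Hence there is an absolute constant $c\ge2$ such that
\begin{equation}\label{dom}
 |\Phi|+e^{\beta/4}|\Phi_0|\le W\gamma\exp(L^c)\qquad\text{on }K.
\end{equation}
If $\zeta$ is standard normal, then both $Y=\zeta$ and $Y=\zeta^2-1$
satisfy $\E e^{vY}\le e^{2v^2}$ for $|v|\le\frac14$. By Markov's
inequality, a sum of $d$ independent copies of $Y$ exceeds $r\sqrt d$
in absolute value with probability at most $2e^{-r^2/8}$, for
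$0\le r\le\sqrt d$. Take $r=L^c$ and $d=m$ or $n$. Outside a set $B$ of
$\gamma$-measure at most $8\exp(-L^{2c}/8)$, we find that
$\sum_j\theta_j$ and $\sum_k\phi_k$ are $\tO(1)$, and that
\[
 \sum_j\theta_j^2=\frac mn+\tO(n^{-1/2}),\qquad
 \sum_k\phi_k^2=\frac nm+\tO(n^{-1/2}).
\]
So on $K\setminus B$ we have $z=\tO(n^{-1})$, and
\begin{gather*}
 D_1=\sum_j\theta_j-\frac mn\sum_k\phi_k=\tO(1),\qquad
 Q_3=\tO(n^{-1/2}),\\
 D_2=\frac mn+\tO(n^{-1/2}),\qquad
 Q_2=\sum_k\phi_k^2-nz^2=\frac nm+\tO(n^{-1/2}).
\end{gather*}
There \eqref{Delta} reduces to $\Delta=\Delta_0+\tO(n^{-1/2})$, where
\[
 \Delta_0=\frac\beta4+iu\sum_j\theta_j+iu'\sum_k\phi_k,
 \qquad u=-\frac{\alpha n}{2m},\quad u'=\frac\alpha2 .
\]

Put $S=\int_K|\Phi_0e^{\Delta_0}|=e^{\beta/4}\int_K|\Phi_0|$. By
Lemma~\ref{l:one} we have $S\ge W$ and
\begin{equation}\label{S}
 \frac{S}{I_n^mI_m^n}
 =\exp\biggl(\frac12+\frac{\alpha^2}4
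   +\frac{5\alpha^2}{24}\Bigl(\frac mn+\frac nm\Bigr)+o(1)\biggr)
 =O(n^a),
\end{equation}
where the last step is exactly hypothesis \eqref{hyp}. By \eqref{dom},
the integral of $|\Phi-\Phi_0e^{\Delta_0}|$ over $K\cap B$ is at most
$8W\exp(L^c-L^{2c}/8)=O(S/n)$. On $K\setminus B$ the same integrand is
$\tO(n^{-1/2})|\Phi_0e^{\Delta_0}|$. Therefore
\begin{equation}\label{close}
 \int_K\bigl|\Phi-\Phi_0e^{\Delta_0}\bigr|=\tO(n^{-1/2})\,S .
\end{equation}

Finally, $\Phi_0e^{\Delta_0}$ is a product of functions of one
variable, and $K$ is a cube in these variables. Lemma~\ref{l:one} gives
\[
 \frac1{I_n^mI_m^n}\int_K\Phi_0e^{\Delta_0}
 =\exp\biggl(\frac\beta4+\frac{mu(\alpha-u)}{2n}
    +\frac{nu'(\alpha-u')}{2m}+\tO(n^{-1/2})\biggr).
\]
The three explicit terms of the exponent add up to
\[
 \frac\beta4-\Bigl(\frac{\alpha^2}4+\frac{\alpha^2n}{8m}\Bigr)
 +\frac{\alpha^2n}{8m}=\frac{\beta-\alpha^2}4=\frac12 .
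\]
Both claims now follow from \eqref{S} and \eqref{close}.
\end{proof}

\section{Concentration of the integral}\label{s:conc}

We now show that almost all of the integral of $|F|$ comes from a small
cube. Write $|F|=e^{-H}$ and $H=\sum_jR_j=\sum_kC_k$, where
\[
 R_j=\sum_k h(x_j+y_k),\qquad C_k=\sum_j h(x_j+y_k).
\]
We shall bound first $H$, then every $R_j$ and $C_k$, and then the
variables themselves.

\begin{thm}\label{t:conc}
Under the hypotheses of Theorem~\ref{t:main}, let $(\bx,\by)$ be a
random point of $J^{m+n-1}$ with density proportional to $|F|$. Then
$(\bx,\by)\in[-\delta,\delta]^{m+n-1}$ with probability $1-O(n^{-1})$.
\end{thm}

\begin{proof}
By periodicity we may regard the variables as points of the circle
$\mathbb R/2\pi\sigma\mathbb Z$.

At every point some $j$ and $k$ satisfy $R_j+C_k\le H/m+H/n\le H/4$.
Hence
\[
 e^{-H/2}\le\sum_T\prod_{(j,k)\in T}e^{-2h(x_j+y_k)},
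\]
where $T$ runs over the $mn$ sets of cells formed by one row together
with one column. Each $T$ is a spanning tree of the complete bipartite
graph whose vertices are the $x_j$ and the $y_k$. Root it at $y_n$ and
integrate out one leaf at a time. Lemma~\ref{l:h}(iii) gives
$\int e^{-H/2}\le mn\,6^{m+n-1}$. On the other hand, $H\le2m/n$ when
all the variables lie in $[-1/n,1/n]$, so
\[
 \int e^{-H}\ge(2/n)^{m+n-1}e^{-2m/n}\ge n^{-m-n}.
\]
Let $\mathcal A$ be the event $H\le3(m+n)L$. Markov's inequality,
applied to $e^{H/2}$, gives
\[
 \Prob(\mathcal A^c)\le n^{-3(m+n)/2}\,mn\,(6n)^{m+n}=O(n^{-1}).
\]
On $\mathcal A$, both $H/m$ and $H/n$ are at most $6L^2$.

Now condition on $\by$ and put $V(x)=\sum_kh(x+y_k)$. Then
$R_j=V(x_j)$, and $x_j$ has conditional density proportional to
$e^{-V}$. Let $V_0=V(x^*)$ be the minimum of $V$. Since
\[
 e^{-V(x)/2}\le e^{-2V(x)/n}\le\frac1n\sum_k e^{-2h(x+y_k)}
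\]
by convexity, we have $\int_Je^{-V/2}\le6$. By Lemma~\ref{l:h}(i),(ii),
$V(x^*+v)\le2V_0+nv^2$ for $v\in J$, and integrating over $|v|\le1/n$
gives $\int_Je^{-V}\ge e^{-2V_0}/n$. Markov's inequality, applied to
$e^{R_j/2}$, now yields
\[
 \Prob(R_j>26L^2\mid\by)\le6n\exp(2V_0-13L^2).
\]
The event $\mathcal A$ implies $V_0\le H/m\le6L^2$, and $V_0$ depends
only on $\by$. Hence
\[
 \Prob(\mathcal A\text{ and }R_j>26L^2)\le6ne^{-L^2}.
\]
The sums $x_j+y_k$ are unchanged when a constant is added to every
$x_j$ and subtracted from every $y_k$. Their joint law is therefore the
same if we fix $x_m=0$ in place of $y_n=0$, and the same argument gives
the bound $6me^{-L^2}$ for $C_k$. Thus, with probability
$1-O(n^{-1})$, all the $R_j$ and $C_k$ are at most $26L^2$.

Suppose that this is so. Since $y_n=0$, Lemma~\ref{l:h}(i) gives
\begin{align*}
 h(y_k)&\le2h(x_j+y_k)+2h(x_j+y_n),\\
 h(x_j)&\le2h(x_j+y_k)+2h(y_k).
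\end{align*}
Averaging the first inequality over $j$ shows that
$h(y_k)\le2(C_k+C_n)/m=O(L^3/n)$. Averaging the second over $k$ then
shows that $h(x_j)=O(L^3/n)$. As $\delta^2=L^4/n$,
Lemma~\ref{l:h}(ii) forces $|x_j|,|y_k|\le\delta$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{tail} and Lemma~\ref{l:one}, the range $|z|>\delta$ carries a
fraction $O(n^{-1})$ of $\int_J|f(z)|^{mn}dz$. Together with
Theorem~\ref{t:conc} and \eqref{cubes}, this shows that $K$ carries all
but a fraction $O(n^{-1})$ of the integral of $|\Phi|$ over $J^{m+n}$.
Hence
\[
 I\,I_{mn}=\int_K\Phi+O(n^{-1})\int_K|\Phi| .
\]
By \eqref{ratio} and Theorem~\ref{t:centre},
$M/G=e^{1/2}+\tO(n^{a-1/2})$. Since $b<\frac12-a$, this proves
\eqref{main1}.

For \eqref{main2}, note that $\sigma^2=2A$ and
$\beta/8-5\alpha^2/24=-(1+2A)/(24A)$. So \eqref{inv} and
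Lemma~\ref{l:one} give
\[
 \binom{N+\lambda N-1}{\lambda N}
 =\frac{\rho^{-N}}{\sqrt{4\pi AN}}
  \exp\Bigl(-\frac{1+2A}{24AN}+\tO(N^{-3/2})\Bigr).
\]
Substituting this for the three binomials in $G$ turns \eqref{main1}
into \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:big}]
Pairing the factors $r$ and $N-r$, we have
\[
 \binom{N+\lambda N-1}{\lambda N}
 =\frac{\prod_{r=1}^{N-1}(\lambda N+r)}{(N-1)!}
 =\frac{N^N}{N!}(\lambda+\tfrac12)^{N-1}
   \exp\bigl(O(N/\lambda^2)\bigr).
\]
Substitute this into $G$ and apply \eqref{main1}.
\end{proof}

\end{document}
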